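\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\begin{center}
{\bf Symplectic forms of positive weight on normal cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

Beauville's definition of a symplectic singularity [Be] has two parts. The smooth locus must carry a symplectic form, and this form must have no poles on a resolution. The first condition can be read off from equations, while the second is usually hard to test. Xu and Zhuang [X-Z] and Odaka [Od] have recently shown that every symplectic singularity is a cone on which the form has positive weight. We are concerned with the converse.

Let us call a normal affine variety $X = \mathrm{Spec}\; R$ of dimension $2n$ a {\em weakly symplectic cone} if

(i) $R = \oplus_{i \ge 0}R_i$ is a graded ring with $R_0 = \mathbf{C}$;

(ii) $X_{reg}$ is equipped with an algebraic symplectic form $\omega$ which is homogeneous of weight $l > 0$.

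Nothing is assumed about a resolution. The question is whether such an $X$ always has symplectic singularities.

Namikawa proved that the positivity of $l$ is necessary, and that it is sufficient for an isolated singularity; he pointed out that his argument breaks down for non-isolated singularities ([Na 1], Lemmas (2.2) and (2.4)). The answer is also affirmative when $\mathrm{Sing}(X)$ has codimension at least $3$ or when $X$ is log canonical. Indeed $\omega$ is exact, and 1-forms extend in these cases by Flenner [Fl] and by Graf and Kov\'acs [G-K] respectively. The remaining cases cannot be decided locally. For the cone $Z$ over a smooth plane quartic, the hypersurface $Z \times \mathbf{C}^2$ has an exact symplectic form and non-rational singularities. Nor can one drop the condition $R_0 = \mathbf{C}$, as is shown by the cotangent bundle of the singular surface with free tangent sheaf constructed in [OA].

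In this article we answer the question for hypersurfaces of all dimensions. For an arbitrary cone we reduce it to a question on the Lie algebra $(R, \{\cdot, \cdot\})$. Here the Poisson bracket is the one defined by $\omega$; it preserves $R$ because $X$ is normal, and it has degree $-l$. Put $H_a := \{a, \cdot\}$. We say that a non-constant homogeneous element $a \in R$ is a {\em sandwich} if
$$ H_a^k(R_i) = 0 \quad \mbox{whenever} \quad i < kl. $$
When $l = 1$ and $R$ is generated by $R_1$, this condition on $a \in R_1$ reads $(ad \; a)^2 = 0$, whence the name, which is Kostrikin's.
\vspace{0.2cm}

{\bf Theorem}. {\em Let $(X, \omega)$ be a weakly symplectic cone.}

(i) {\em If $X$ is a quasi-homogeneous hypersurface in $\mathbf{C}^{2n+1}$, then $X$ has symplectic singularities.}

(ii) {\em In general, $X$ has symplectic singularities if and only if $R$ contains no sandwich.}
\vspace{0.2cm}

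A hypersurface as in (i) therefore has rational singularities [Be] and finitely many symplectic leaves [Ka]. In the study of symplectic hypersurfaces begun by Lehn, Namikawa, Sorger and van Straten [L-N-S-vS], the extension property need never be checked. If all the coordinates have weight $1$ and $X$ is singular, then (i) and the main theorem of [Na 2] show that $X$ is a nilpotent orbit closure of codimension one, that is, the quadric cone in $\mathbf{C}^3$.

The vector field $H_a$ of a sandwich is locally nilpotent. Thus (ii) gives an affirmative answer, in any embedding dimension, for every cone without a non-trivial Hamiltonian action of the additive group. We do not settle the question in full: we have not excluded sandwiches in embedding codimension at least two. The closest earlier statement to (ii) is [Na 2, Proposition 4]. It shows that a conical coadjoint orbit closure which spans the dual of a centerless algebraic Lie algebra with non-zero unipotent radical has infinitely many leaves.

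Let $\zeta$ be the Euler vector field, and put $\theta := l^{-1} i_{\zeta}\omega$. Then $d\theta = \omega$ by Cartan's formula. Since $\zeta$ lifts to an equivariant resolution, $X$ has symplectic singularities if and only if $\theta$ is regular on a resolution.

The proof of (i) uses the nearby fibres of the defining equation. They carry non-degenerate 2-forms, which are not known to be closed. Proposition 1 says that the error is divisible by the equation. This is enough to force the periods on the vanishing cycles of a surface section to tend to zero (Proposition 2). In Proposition 3 we return from the surface sections to $X$. For (ii) we show that the Poisson structure lifts to the log canonical modification of $X$ (Proposition 4). A function with the largest ratio of vanishing order to degree is then a sandwich. Conversely a sandwich produces a pole of $\theta$ (Proposition 5).
\vspace{0.2cm}

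In Propositions 1--3 we assume that $R = \mathbf{C}[x_0, ..., x_{2n}]/(F)$, where the $x_i$ have positive weights and $F$ is homogeneous of degree $m$. The Euler vector field of $\mathbf{C}^{2n+1}$ is again denoted by $\zeta$.
\vspace{0.2cm}

{\bf Proposition 1}. {\em There are a polynomial 2-form $\eta$ and polynomial 3-forms $\sigma$, $\tau$ on $\mathbf{C}^{2n+1}$ with the following properties.}

(a) {\em Near each point of $X_{reg}$ one has $\sigma = dF \wedge \tilde{\omega}$ for a 2-form $\tilde{\omega}$ which restricts to $\omega$ on $X_{reg}$.}

(b) $dF \wedge \eta = mF\sigma$ {\em and} $d\eta = (m + l)\sigma - F\tau$.
\vspace{0.2cm}

{\em Proof}. Lift the brackets $\{x_i, x_j\}$ to homogeneous polynomials. They define a bivector field $\Theta$ of weight $-l$ on $\mathbf{C}^{2n+1}$. We make no claim about the Jacobi identity for $\Theta$. Contracting with $\nu := dx_0 \wedge ... \wedge dx_{2n}$, we get a homogeneous 1-form and a homogeneous 3-form
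$$ \beta := i_{\Theta^n}\nu, \qquad \sigma := i_{\Theta^{n-1}}\nu. $$

We first show that $\beta$ is a constant multiple of $dF$; for symplectic hypersurfaces this Pfaffian identity is found in [L-N-S-vS]. At a point $x \in X_{reg}$ the bivector $\Theta$ is a non-degenerate element of $\wedge^2 T_xX$. Hence $\beta = g\,dF$ along $X_{reg}$ for a nowhere vanishing regular function $g$. By normality $g$ is a unit of $R$, and so it is a non-zero constant. Then $\beta - g\,dF = F\gamma$ for a polynomial 1-form $\gamma$. Since $dF$ is not divisible by $F$, comparison of homogeneous components shows that $\beta$ has weight $m$. Thus $\gamma$ has weight $0$. All the $x_i$ have positive weights, so $\gamma = 0$ and $\beta = g\,dF$. It also follows that $\sigma$ has weight $m + l$.

Wherever $dF \ne 0$, the bivector $\Theta$ has rank $2n$ and is a non-degenerate section of $\wedge^2 \mathrm{Ker}(dF)$. Locally choose a 2-form $\tilde{\omega}$ whose restriction to $\mathrm{Ker}(dF)$ is the inverse of $\Theta$. Writing $\Theta$ in a Darboux basis at each point, we see that $n\sigma = \pm \beta \wedge \tilde{\omega}$. After multiplying $\sigma$ by a constant we obtain (a), and also $dF \wedge \sigma = 0$.

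Since $\omega$ is closed, $d\sigma = -dF \wedge d\tilde{\omega}$ vanishes at every point of $X_{reg}$. Hence $d\sigma = F\tau_0$ for a polynomial 4-form $\tau_0$. Put $\eta := i_{\zeta}\sigma$ and $\tau := i_{\zeta}\tau_0$. The first identity of (b) is the contraction of $dF \wedge \sigma = 0$ with $\zeta$. The second is Cartan's formula for $L_{\zeta}\sigma = (m + l)\sigma$. Q.E.D.
\vspace{0.2cm}

We recall three facts on a function germ $f: (\mathbf{C}^3, 0) \to (\mathbf{C}, 0)$ with an isolated critical point. Put $Z := f^{-1}(0)$. Let $\delta(t)$ be a flat multivalued family of 2-cycles in the Milnor fibres. For a holomorphic 3-form $\varphi$, put $I_{\varphi}(t) := \int_{\delta(t)} \varphi/df$.

(A) ([A-G-V], Chapter 10) There is a convergent expansion
$$ I_{\varphi}(t) = \sum_{\alpha, k} c_{\alpha, k}\, t^{\alpha}(\log t)^k \qquad (\alpha \in \mathbf{Q}, \; \alpha > -1, \; 0 \le k \le 2). $$
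For a holomorphic 2-form $\eta$ one has $\frac{d}{dt}\int_{\delta(t)}\eta = I_{d\eta}(t)$.

(B) (Varchenko [Va], \S 4; see also [A-G-V], \S 13.1) Take an embedded resolution of $Z$ which is an isomorphism outside $0$. Let $m_j$ and $k_j$ be the orders of the pull-backs of $f$ and $\varphi$ along the exceptional divisors. If $\min_j \, (k_j + 1 - m_j)/m_j \le 0$, then this minimum occurs as an exponent $\alpha$ in $I_{\varphi}$ for some $\delta(t)$.

(C) (van Straten and Steenbrink [vS-S], Corollary (1.4)) A holomorphic 1-form on $Z - \{0\}$ extends to a resolution of $Z$ provided that its exterior derivative does.
\vspace{0.2cm}

{\bf Proposition 2}. {\em Let $W \subset \mathbf{C}^{2n+1}$ be a 3-dimensional affine subspace, and suppose that $f := F\vert_W$ has an isolated critical point at $x \in Z := X \cap W$. Then the restriction of $\theta$ to $Z - \{x\}$ extends to a resolution of the germ $(Z, x)$.}
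\vspace{0.2cm}

{\em Proof}. Pull back $\eta$, $\sigma$ and $\tau$ to $W$. The identities (b) remain true. By the first of them $\int_{\delta(t)}\eta = mt\,I_{\sigma}(t)$. Differentiating this and using the second, we get $m(tI_{\sigma})' = (m + l)I_{\sigma} - tI_{\tau}$, that is,
$$ mt\,I_{\sigma}' - l\,I_{\sigma} = -t\,I_{\tau}. $$
By (A) all exponents on the right are positive. Suppose that $I_{\sigma}$ contains a non-zero term $c\,t^{\alpha}(\log t)^k$ with $\alpha \le 0$, and take $k$ maximal for this $\alpha$. The coefficient of $t^{\alpha}(\log t)^k$ on the left is then $(m\alpha - l)c$. This is non-zero because $l > 0$, a contradiction. Hence $I_{\sigma}$ has only positive exponents, for every $\delta(t)$.

By (B), applied to $\sigma$, we have $k_j \ge m_j$ for all $j$. Thus the pull-back of $\sigma/f$ has no pole along the exceptional divisors. Its residue along the proper transform of $Z$ is therefore holomorphic. By (a) this residue is the restriction of $\omega = d\theta$. Now apply (C). Q.E.D.
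\vspace{0.2cm}

The next step follows the method of [Fl]. We shall use the following consequence of Grothendieck duality and local duality. Let $p: Y \to V$ be a projective resolution of a variety and let $\xi \in V$ be a scheme point of codimension $c$. Put $Y_{\xi} := Y \times_V \mathrm{Spec}\; O_{V, \xi}$. For a vector bundle $\mathcal{E}$ on $Y$,
$$ H^1_{p^{-1}(\xi)}(Y_{\xi}, \mathcal{E}) \;\; \mbox{is the Matlis dual of} \;\; R^{c-1}p_*(\mathcal{E}^{\vee} \otimes K_Y)_{\xi}. \eqno{(1)} $$

{\bf Proposition 3}. {\em The form $\theta$ is regular on a resolution of $X$.}
\vspace{0.2cm}

{\em Proof}. Choose a projective resolution $p: Y \to X$ which is an isomorphism over $X_{reg}$ and for which $E := p^{-1}(\mathrm{Sing}(X))$ is a simple normal crossing divisor.

Let $S$ be a component of $\mathrm{Sing}(X)$ of codimension $2$. Take a linear projection $u: \mathbf{C}^{2n+1} \to \mathbf{C}^{2n-2}$ which is dominant on $S$, and let $W$ be a general fibre of $u$. By generic smoothness, $Z := X \cap W$ is smooth outside the finite set $\mathrm{Sing}(X) \cap W$, and $\tilde{Z} := p^{-1}(Z)$ is a resolution of $Z$. Consider the conormal sequence
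$$ 0 \to O_{\tilde{Z}}^{\oplus (2n-2)} \to \Omega^1_Y\vert_{\tilde{Z}} \to \Omega^1_{\tilde{Z}} \to 0. $$
Localize at a point $x \in S \cap W$ and put $C := p^{-1}(x)$. The form $\theta$ gives a section of the middle term outside $C$. The obstruction to extending it lies in $H^1_C(\Omega^1_Y\vert_{\tilde{Z}})$, and its image in $H^1_C(\Omega^1_{\tilde{Z}})$ is zero by Proposition 2. Moreover $H^1_C(O_{\tilde{Z}}) = 0$ by (1) and the Grauert-Riemenschneider vanishing theorem. Hence the obstruction vanishes. Since $W$ is general, $\theta$ has no pole along any component of $E$ which dominates $S$.

Now regard $\theta$ as a rational section of $\mathcal{E} := \Omega^1_Y(\log E)$, and suppose that it is not regular. Let $\xi$ be the generic point of a component of the image of its polar divisor. We have just seen that $\xi$ has codimension $c \ge 3$. We have
$$ \mathcal{E}^{\vee} \otimes K_Y \cong \Omega^{2n-1}_Y(\log E)(-E). $$
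Steenbrink's theorem ([St], Theorem 2) says that $R^jp_*(\Omega^i_Y(\log E)(-E)) = 0$ for $i + j > 2n$. It applies to $i = 2n - 1$ and $j = c - 1$. By (1), every section of $\mathcal{E}$ on $Y_{\xi} - p^{-1}(\xi)$ extends to $Y_{\xi}$. This contradicts the choice of $\xi$.

Thus $\theta$ has at worst logarithmic poles along $E$. On a log resolution of a normal variety, a 1-form with logarithmic poles only along the exceptional divisor is regular ([G-K], \S 3). Q.E.D.
\vspace{0.2cm}

From here on $X$ is an arbitrary weakly symplectic cone. The form $\omega^n$ trivializes $K_X$, and on each birational model we take its divisor as the canonical divisor. By Odaka and Xu [O-X], $X$ has a unique log canonical modification $Y_c \to X$. This is a projective birational morphism, with reduced exceptional divisor $E_c$, such that $(Y_c, E_c)$ is log canonical and $K_{Y_c} + E_c$ is ample over $X$. Let $(Y, E)$ be a crepant $\mathbf{Q}$-factorial dlt modification of $(Y_c, E_c)$ (cf. [Ko], \S 1.4), and denote the composite map by $q: Y \to X$. Then $E = \sum E_i$ is the reduced exceptional divisor of $q$, and $K_Y + E$ is $q$-nef.
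\vspace{0.2cm}

{\bf Proposition 4}. {\em For every $i$ and all $f, g \in R$ one has}
$$ \mathrm{ord}_{E_i}\{f, g\} \ge \mathrm{ord}_{E_i}f + \mathrm{ord}_{E_i}g. $$

{\em Proof}. Let $\pi$ be the Poisson bivector. Since $\{f, g\} = fg \cdot \pi(df/f, dg/g)$, it suffices to show that $\pi$, as a rational section of $\wedge^2 T_Y(-\log E)$, is regular at the generic point of each $E_i$. Let $P$ be its polar divisor, which is supported on $E$, and assume that $P \ne 0$.

Among the images of the components of $P$ choose one, say $T$, of maximal dimension $k$. Let $x$ be a general point of $T$, and let $A$ be a very ample divisor on $Y$. Cut $Y$ by $k$ general hyperplane sections of $X$ through $x$ and then by $2n - k - 2$ general members of $|A|$. Over a neighborhood of $x$ we obtain a normal surface on which $P$ is a non-zero effective divisor contracted to $x$. It has negative self-intersection, so it has negative degree on one of its components. Hence there are a component $E_i$ of $P$ and a component $\Phi$ of a general fibre of $E_i \to T$ with
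$$ (P \cdot A^{\dim \Phi - 1} \cdot \Phi) < 0. \eqno{(2)} $$
The variety $\Phi$ is normal and projective. By adjunction $(K_Y + E)\vert_{\Phi} = K_{\Phi} + D$, where $D$ is the different, and this divisor is nef.

Outside a subset of codimension $3$, the dlt pair $(Y, E)$ is locally along $E_i$ of one of two kinds (cf. [Ko], Chapters 3 and 4). Either it has simple normal crossings, or it is the quotient of a smooth variety with a smooth divisor by a cyclic group of order $r$ acting freely in codimension one. In the latter case the corresponding coefficient of $D$ is $1 - 1/r$. The excluded subset meets $\Phi$ in codimension at least $2$. Let $(Y', E')$ be such a smooth local chart, and let $\Phi'$ be the inverse image of $\Phi$. Then $T_{Y'}(-\log E')\vert_{\Phi'}$ has a canonical filtration with successive quotients
$$ O_{\Phi'}, \qquad T_{\Phi'}(-\log (E' - E'_i)\vert_{\Phi'}), \qquad O_{\Phi'}^{\oplus k}. \eqno{(3)} $$
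The first is generated by the Euler field normal to $E'_i$, and the last comes from the tangent space of $T$ at $x$.

Take a log resolution $(\tilde{\Phi}, \tilde{D})$ of $(\Phi, D)$ in which the exceptional divisors are given coefficient $1$. Then $K_{\tilde{\Phi}} + \tilde{D}$ is pseudo-effective. Take a Kawamata cover $\hat{\Phi} \to \tilde{\Phi}$ adapted to $\tilde{D}$, and let $\hat{\Omega}$ be the orbifold cotangent bundle on $\hat{\Phi}$. The theorem of Campana and P\u{a}un ([C-P], Theorem 1.3) says that every quotient of a tensor power of $\hat{\Omega}$ has non-negative degree on the pull-back of any movable curve class of $\tilde{\Phi}$.

Outside a subset of codimension $2$ in $\Phi$, the map $\hat{\Phi} \to \Phi$ factors locally through the charts $\Phi'$. There the filtrations (3) glue, and their middle quotient becomes $\hat{\Omega}^{\vee}$. Likewise $O(P)$ pulls back to a line bundle. By the definition of $P$ and the generality of $x$, the bivector $\pi$ restricts to a non-zero section of $\wedge^2 T_{Y'}(-\log E') \otimes O(P)$ on $\Phi'$. Its leading term for the filtration gives a non-zero map
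$$ \hat{\Omega}^{\otimes j} \to O(P) \qquad \mbox{for some } j \in \{0, 1, 2\}. $$
A general complete intersection curve of class $A^{\dim \Phi - 1}$ avoids the subset which we removed. By (2), the image of this map has negative degree on the pull-back of such a curve. This is impossible for $j = 0$, and it contradicts the theorem just quoted for $j = 1, 2$. Q.E.D.
\vspace{0.2cm}

In the next proof we combine the flow of $H_a$ with the $\mathbf{C}^*$-action. For a coadjoint orbit, this combination is the one used in [Na 2, Proposition 4].
\vspace{0.2cm}

{\bf Proposition 5}. {\em If $R$ contains a sandwich, then $\theta$ is not regular on a resolution of $X$.}
\vspace{0.2cm}

{\em Proof}. Let $a$ be a sandwich and choose $x \in X_{reg}$ with $a(x) \ne 0$. The derivation $H_a$ is locally nilpotent, so the orbit $x(t) := \exp(tH_a)(x)$ is defined for all $t \in \mathbf{C}$ and lies in $X_{reg}$. Define
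$$ \phi: \mathbf{C}^* \times \mathbf{C} \to X_{reg}, \qquad \phi(s, y) := s \cdot x(y/s^l). $$
For $f \in R_i$ we have
$$ \phi^*f = \sum_{k \le i/l} \frac{(H_a^kf)(x)}{k!}\, s^{i - kl}y^k, $$
which is a polynomial. Hence $\phi$ extends to a morphism $\mathbf{C}^2 \to X$. By properness it lifts to any resolution near the generic point of the line $s = 0$.

On the other hand $\theta(\zeta) = 0$, and $\theta(H_a) = \pm l^{-1}(\deg a)\,a$ is a non-zero constant $c$ along the orbit $x(t)$. Since $\theta$ has weight $l$, we get
$$ \phi^*\theta = c\,s^l\,d(y/s^l) = c\,(dy - ly\,ds/s). $$
This form has a pole along $s = 0$. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem}. Part (i) is Proposition 3. By Proposition 5, a cone with symplectic singularities has no sandwich. It remains to find a sandwich when $X$ does not have symplectic singularities.

On a log canonical variety every 1-form on the smooth locus extends to a resolution [G-K]. So $X$ is not log canonical. With $(Y, E)$ as in Proposition 4, write $K_Y + E = -\Delta$. The divisor $\Delta$ is $q$-exceptional. It is effective by the negativity lemma, and it is non-zero because $X$ is not log canonical. For $j \ge 0$ put
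$$ J_j := \Gamma(Y, O_Y(-j\Delta)) = \Gamma(Y_c, O_{Y_c}(j(K_{Y_c} + E_c))) \subset R. $$
These ideals are homogeneous by the uniqueness of $Y_c$, and they are non-zero and proper for $j > 0$. By Proposition 4 we have
$$ \{J_j, J_{j'}\} \subset J_{j + j'}. $$

Since $K_{Y_c} + E_c$ is ample over $X$, the $R$-algebra $\oplus_{j \ge 0} J_j$ is generated by finitely many homogeneous elements $g_{\mu} \in J_{j_{\mu}}$ with $j_{\mu} > 0$. Put $\lambda := \min_{\mu} (\deg g_{\mu})/j_{\mu}$, a positive number. Then every non-zero homogeneous element of $J_j$ has degree at least $\lambda j$. Let $a \in J_j$ be a generator with $\deg a = \lambda j$. For $f \in R_i$, the element $H_a^k(f)$ lies in $J_{kj}$ and has degree
$$ \lambda kj + i - kl. $$
If $i < kl$, this degree is smaller than $\lambda kj$, and hence $H_a^k(f) = 0$. Thus $a$ is a sandwich. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf References}
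\end{center}

[A-G-V] Arnold, V. I., Gusein-Zade, S. M., Varchenko, A. N.: Singularities of differentiable maps, Vol. II, Birkh\"auser (1988)

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

[C-P] Campana, F., P\u{a}un, M.: Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IHES {\bf 129} (2019), 1-49

[Fl] Flenner, H.: Extendability of differential forms on non-isolated singularities, Invent. Math. {\bf 94} (1988), 317-326

[G-K] Graf, P., Kov\'acs, S.: An optimal extension theorem for 1-forms and the Lipman-Zariski conjecture, Doc. Math. {\bf 19} (2014), 815-830

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Ko] Koll\'ar, J.: Singularities of the minimal model program, Cambridge Tracts in Math. {\bf 200} (2013)

[L-N-S-vS] Lehn, M., Namikawa, Y., Sorger, C., van Straten, D.: On symplectic hypersurfaces, Adv. Stud. Pure Math. {\bf 70} (2016), 277-298

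[Na 1] Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53} (2013), 483-514

[Na 2] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities, Math. Ann. {\bf 370} (2018), 811-818

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510

[O-X] Odaka, Y., Xu, C.: Log-canonical models of singular pairs and its applications, Math. Res. Lett. {\bf 19} (2012), 325-334

[OA] OpenAI: A singular normal affine surface with free tangent sheaf, preprint (2026), github.com/openai/math

[St] Steenbrink, J.: Vanishing theorems on singular spaces, Ast\'erisque {\bf 130} (1985), 330-341

[vS-S] van Straten, D., Steenbrink, J.: Extendability of holomorphic differential forms near isolated hypersurface singularities, Abh. Math. Sem. Univ. Hamburg {\bf 55} (1985), 97-110

[Va] Varchenko, A. N.: Asymptotic Hodge structure in the vanishing cohomology, Math. USSR Izv. {\bf 18} (1982), 469-512

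[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's conjecture (with an appendix by H. Guenancia), arXiv:2606.02401

\end{document}
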